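# Counting and scarring of field-created resonances at arbitrary driving frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Floquet resonances of an inverted Gaussian potential in a monochromatic field are analyzed rigorously in the limit of large excursion parameter $\alpha$, at any fixed frequency. We obtain an exact formula for the number of long-lived resonances below threshold, valid outside narrow windows in which that number rises by one. The number grows as $\alpha^{1/2}$, and every lifetime is at least of order $\alpha^{4/3}/\ln^2\alpha$. The limiting Husimi distributions are also determined. Newly created states carry no weight on the central unstable periodic orbit. They concentrate on it completely when the field has grown to about 5.06 times the value at which they were created.

## I. INTRODUCTION

A strong oscillating field can hold a particle near a potential well instead of tearing it away. This stabilization was predicted for atoms in high-frequency laser fields [1]. It has now been seen with cold atoms in a shaken Gaussian trap, where it survives at remarkably low frequencies [2].

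In Floquet theory the metastable states of such a system are resonances, and a strong field can create resonances that the undriven system lacks [3–5]. Timberlake and Reichl [6], hereafter TR, computed them for an inverted Gaussian potential. They found three, four and five resonances at three increasing field strengths. They also observed Husimi peaks near unstable periodic orbits, and proposed that scarring [7] on these orbits accounts for the new states. This leaves open how many resonances there are at a given field, how long they live, and which of them are scarred.

Here we answer these questions in the strong-field limit. Section II describes the model, its central periodic orbit, and earlier work. In Sec. III we reduce the Floquet problem to a single channel with a controlled error. In Sec. IV we prove that the number of long-lived resonances below threshold is $\lceil\nu\rceil$ whenever $\alpha$ is large and $\nu$ is not close to an integer, where

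$$
\nu(\alpha)=B\!\left(\tfrac12,\tfrac34\right)\sqrt{\frac{2g\alpha}{\pi^3}}+\frac16 . \tag{1}
$$

Here $g$ is the area of the well and $B$ is Euler's beta function. In Sec. V we find the limiting Husimi distributions, and show that creation and scarring occur at different field strengths. Section VI summarizes the results and their limits.

## II. THE GAUSSIAN WELL IN THE OSCILLATING FRAME

In atomic units the Hamiltonian of TR is $\frac12(p-\frac{\epsilon}{\omega}\sin\omega t)^2+V(r)$, with

$$
V(r)=-V_0e^{-(r/a)^2},\qquad g=-\int V\,dr=\sqrt\pi\,V_0a .
$$

Let $\alpha=\epsilon/\omega^2$. We pass to the Kramers–Henneberger (KH) coordinate $x=r-\alpha\cos\omega t$ and measure quasienergies from the ponderomotive threshold. The Hamiltonian becomes

$$
\tfrac12p^2+V(x+\alpha\cos\omega t). \tag{2}
$$

The parameters $V_0,a,\omega>0$ are arbitrary and fixed, and $\alpha\to\infty$. Rescaling length and time sets $\omega=1$ without changing $g\alpha$, and we do this from now on. The letters $C,c$ denote positive constants independent of $\alpha$, and $\|\cdot\|$ is the $L^2$ norm. All estimates are for sufficiently large $\alpha$.

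### A. The central periodic orbit

The strobe plots of TR show an unstable orbit near $r=\alpha$, that is, near $x=0$. Such an orbit exists for all large $\alpha$.

**Proposition.** *The classical system (2) has a hyperbolic $2\pi$-periodic orbit with $x,p=O(1/\alpha)$ and Lyapunov exponent $\lambda\sim(g/\pi\alpha^3)^{1/2}$.*

*Proof.* Take $\dot x(0)=0$. The force is bounded, so $x(\pi/2)-x(0)$ is bounded, and some $x(0)=O(1)$ gives $x(\pi/2)=0$. The symmetries $t\to-t$ and $(x,t)\to(-x,\pi-t)$ extend this arc to a periodic orbit. Along it the time integrals of $|V'(r)|$ and $|V''(r)|$ are $O(1/\alpha)$, so $x,p=O(1/\alpha)$.

The variational equation $\ddot v+V''(r)v=0$ has an even $\pi$-periodic coefficient. Its normalized even and odd solutions are $v_1=1+O(1/\alpha)$ and $v_2=t+O(1/\alpha)$. Half the trace of its monodromy over time $\pi$ equals $1+2\dot v_1(\pi/2)v_2(\pi/2)$ [8].

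The function $\dot r$ solves the same equation with right side $\alpha\sin t$. Integrating the derivative of $v_1\ddot r-\dot v_1\dot r$ therefore gives

$$
|\dot r(\pi/2)|\,\dot v_1(\pi/2)=\alpha\int_0^{\pi/2}\dot v_1\cos t\,dt-V'(r(0)).
$$

With $t=\pi/2-\tau/\alpha$ we have $\alpha\dot v_1\to V'(\tau)$, under a Gaussian bound. The right side is thus asymptotic to $\alpha^{-2}\int_0^\infty\tau V'(\tau)d\tau=g/2\alpha^2$. Since $|\dot r(\pi/2)|\sim\alpha$, we find $\cosh\pi\lambda-1\sim\pi g/2\alpha^3$. ∎

### B. The averaged potential

Write $V(x+\alpha\cos t)=\sum_nW_n(x)e^{-int}$, and set $U=W_0$ and $H=\frac12p^2+U$. The potential $U$ is the convolution of $V$ with the density $\pi^{-1}(\alpha^2-x^2)^{-1/2}$ on $(-\alpha,\alpha)$. Define

$$
u(\xi)=-\frac{g}{\pi\sqrt{1-\xi^2}},\qquad y=\alpha-|x|,\qquad x_1=\alpha+\alpha^{1/3},
$$

and let $U_s(x)=u(x/\alpha)/\alpha$ for $|x|<\alpha$ and $U_s=0$ elsewhere. We will use three properties.

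- **(U1)** $\|U\|_1=g$, while $\|U\|_\infty$ and $\|U-U_s\|_1$ are at most $C\alpha^{-1/2}$.
- **(U2)** For $y\ge\alpha^{1/3}$, $|U-U_s|\le C\alpha^{-1/2}y^{-3/2}$ and $U''<0$. Also $\alpha U(\alpha\xi)\to u(\xi)$ with all derivatives, locally uniformly in $(-1,1)$.
- **(U3)** For $|x|\ge\alpha$, $(\sum_n|W_n|^2)^{1/2}\le V_0e^{-y^2/a^2}$.

For (U1), note that the density gives mass at most $C\alpha^{-1/2}$ to any unit interval, and that shifting it by $r$ changes it by at most $C|r/\alpha|^{1/2}$ in $L^1$. For (U2), cut $V$ off smoothly within $|r|\le\alpha^{1/3}/2$, at a cost smaller than any power of $1/\alpha$. Then differentiate the density, whose second derivative is at least $1/\pi\alpha^3$. Property (U3) follows from Parseval's identity.

### C. Earlier studies

Field-created resonances were found numerically by Bardsley and Comella [3]. Ben-Tal, Moiseyev and Kosloff [4] related them qualitatively to the bound states of $H$. Later numerical work traced their origin to shadow poles [9] and to a classical bifurcation [10]. The averaged potential $U_s$ of a zero-range well was studied in Ref. [11], and the $\alpha^{1/2}$ growth of its level count is an elementary WKB estimate.

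The difficulty lies in passing from $H$ to the driven system when the frequency is not large. It has been argued that a strong field can take the place of a high frequency [12]. The work closest to ours is that of Gavrila, Simbotin and Stroe [13], who supported this idea with an iterative Floquet expansion and with numerical quasienergies. Floriani, Dubois and Chandre gave rigorous averaging estimates for classical trajectories over finite times, and found scars of KH orbits in simulations [14].

Rigorous quantum results include the construction of resonances and their weak-field widths [15], ionization by finite pulses [16], and complete ionization of a delta well [17]. We know of no earlier proof of a strong-field resonance count, or of diverging lifetimes or limiting Husimi distributions, at fixed frequency.

## III. COMPLEX DEFORMATION OF THE MOMENTUM

### A. Definition of the resonances

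A Floquet state $e^{-izt}\Phi(x,t)$, with $\Phi=\sum_n\psi_n(x)e^{-int}$, satisfies

$$
(\tfrac12p^2-n-z)\psi_n+\sum_lW_{n-l}\psi_l=0 .
$$

With $\hat f(k)=\int e^{-ikx}f\,dx$, the couplings are $\hat W_j(k)=-g\,i^je^{-a^2k^2/4}J_j(\alpha k)$. Fix any $M>0$ and $0<\eta<\frac12$, and consider the window

$$
\Omega=\{z:\ -1+\eta<\operatorname{Re}z<0,\ \ |\operatorname{Im}z|<M/\alpha\}.
$$

Its real parts fill one quasienergy zone, apart from a slice of width $\eta$ just above a threshold. Its imaginary parts correspond to lifetimes at least comparable to the time an emitted electron needs to cross the interaction region.

Standard complex scaling replaces the real momentum $s$ by $e^{-i\theta}s$. We use a much smaller deformation in momentum space, in the spirit of Ref. [18]:

$$
\gamma_n(s)=s\quad(n\le0),\qquad \gamma_n(s)=s-\frac{iL}{\alpha}\chi(s)\quad(n\ge1).
$$

Here $\chi(s)=\max(-1,\min(1,s/s_0))$ and $s_0=\sqrt\eta/2$. The constant $L\ge2M/s_0$ is chosen below. On $\bigoplus_nL^2(\mathbb R,ds)$ let

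$$
K_\mu=\tfrac12\gamma_n(s)^2-n+\mathcal W_\mu,\qquad 0\le\mu\le1 .
$$

The kernel of $\mathcal W_\mu$ is $(2\pi)^{-1}\hat W_{n-l}(\gamma_n(s)-\gamma_l(s'))\gamma_l'(s')$, multiplied by $\mu$ when $n\ne l$. Thus $\mu=0$ is the averaged system and $\mu=1$ is the true one. The same interpolation is used classically in Ref. [14]. All our estimates are uniform in $\mu$.

*Resonances* are the eigenvalues of $K_1$, counted with algebraic multiplicity. Their widths are $\Gamma=2|\operatorname{Im}z|$, and an eigenvector $\Psi$ has channel functions

$$
\psi_n(x)=\frac1{2\pi}\int e^{i\gamma_n(s)x}\,\Psi_n(s)\,\gamma_n'(s)\,ds .
$$

This is the usual notion of resonance. In each open channel the contour passes below the positive on-shell momentum and above the negative one, which is the outgoing boundary condition. For large $\operatorname{Im}z$, resolvent matrix elements between Gaussian wave packets do not depend on the contour, by Cauchy's theorem. Complex scaling therefore gives the same poles, by the Aguilar–Combes argument [15,19].

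Let $d_n(s)=\frac12\gamma_n^2-n-z$ and $D_n=|d_n|$, and for $n\ge1$ let $\sigma_n=\sqrt{2(n+\operatorname{Re}z)}$. For $z\in\Omega$,

$$
D_n\ge\tfrac12s^2+|n|\quad(n\le-1),\qquad
D_n\ge c\,(|s|+\sigma_n)\Big(\big||s|-\sigma_n\big|+\frac L\alpha\Big)\quad(n\ge1), \tag{3}
$$

with $c$ independent of $L$. The second bound holds because $\operatorname{Re}d_n=\frac12(s^2-\sigma_n^2)+O(L^2/\alpha^2)$, while $|\operatorname{Im}d_n|\ge L|s|/2\alpha$ for $|s|\ge s_0$, and $s_0<\sigma_n/2$.

We also need two bounds on Bessel functions:

$$
|J_j(X+iY)|\le Ce^{|Y|}(1+|X|)^{-1/3},\qquad \sum_j|J_j(X+iY)|^2\le e^{2|Y|}. \tag{4}
$$

Both follow from the Fourier series of $e^{i(X+iY)\cos t}$. The first is van der Corput's lemma, since at every $t$ the second or third derivative of $X\cos t+jt$ has modulus at least $|X|/\sqrt2$. The second is Parseval's identity.

The operator $\mathcal W_\mu$ is bounded uniformly in $\alpha$, because in the time representation its blocks have kernels bounded by $Ce^{2L}e^{-a^2(s-s')^2/4}$. The operator $\mathcal W_\mu d^{-1}$ is Hilbert–Schmidt on each channel, and $\sup_sD_n^{-1}\to0$ as $|n|\to\infty$, so it is compact. Analytic Fredholm theory therefore applies in $\Omega$. We show below that part of $\Omega$ contains no eigenvalues, so the spectrum in $\Omega$ is discrete.

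### B. Coupling among the sidebands

We call the channels $n\ne0$ sidebands, and write $D$ for multiplication by $D_n(s)$ on them.

**Lemma 1.** *If $L$ is large enough, then on the sidebands $\|D^{-1/2}\mathcal W_\mu D^{-1/2}\|\le\frac12$ for all $z\in\Omega$ and all large $\alpha$.*

*Proof.* In this proof $C$ does not depend on $L$. Split the sideband labels $(n,s)$ into the shell

$$
\mathcal S=\{n\ge1,\ |\tfrac12s^2-n-\operatorname{Re}z|<\eta/4\}
$$

and its complement $\mathcal O$. For $\mathcal A,\mathcal B\in\{\mathcal S,\mathcal O\}$ put

$$
T(\mathcal A,\mathcal B)=\sup_{(n,s)\in\mathcal A}\ \sum_l\int_{(l,s')\in\mathcal B}\frac{|\mathcal W_1(n,s;l,s')|}{D_l(s')}\,ds'.
$$

Schur's test with weight $D^{-1/2}$ bounds the $(\mathcal A,\mathcal B)$ block by $C[T(\mathcal A,\mathcal B)T(\mathcal B,\mathcal A)]^{1/2}$.

On $\mathcal O$ we have $D_l(s')\ge c(1+|l-s'^2/2|)$, so $1/D_l(s')$ is bounded in $\ell^{4/3}$ uniformly in $s'$. By Eq. (4), the $\ell^4$ norm of $J_j(X+iY)$ is at most $Ce^{|Y|}(1+|X|)^{-1/6}$. Here $X=\alpha(s-s')$ and $|Y|\le2L$. We apply Hölder's inequality to $l>0$ and $l<0$ separately and integrate over $s'$. This gives

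$$
T(\mathcal A,\mathcal O)\le Ce^{2L}\alpha^{-1/6}.
$$

The shell projects onto disjoint intervals of $s'$ around the points $\pm\sigma_l$. On each of them $\int ds'/D_l\le C\sigma_l^{-1}\ln\alpha$, and the adjoining gaps have length at least $c/\sigma_l$. The kernel is bounded by $Ce^{|Y|}w(s-s')$, where $w(k)=e^{-a^2k^2/4}(1+\alpha|k|)^{-1/3}$.

All but at most two intervals have a whole adjoining gap between themselves and $s$. On such an interval $w$ is at most its mean over that gap. Together these intervals contribute at most $C\ln\alpha\int w\le C\alpha^{-1/3}\ln\alpha$ to $\int w/D$. By Hölder's inequality, each remaining interval contributes at most

$$
C\,\big\|(1+\alpha|k|)^{-1/3}\big\|_4\,\big\|(|k|+L/\alpha)^{-1}\big\|_{4/3}\le CL^{-1/4}.
$$

Hence $T(\mathcal O,\mathcal S)\le Ce^{2L}$.

If both labels lie in $\mathcal S$ and $s,s'$ have the same sign, then $Y=0$. If the signs differ, then $w\le C\alpha^{-1/3}$. It follows that

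$$
T(\mathcal S,\mathcal S)\le CL^{-1/4}+Ce^{2L}\alpha^{-1/3}\ln\alpha .
$$

The full norm is therefore at most $CL^{-1/4}+o(1)$ as $\alpha\to\infty$. ∎

We now fix $L$ and allow constants to depend on it.

### C. Coupling to the central channel

Define

$$
\|\phi\|_X=\|\phi\|_\infty+\|\phi'\|,\qquad \delta=\frac{\ln^2\alpha}{\alpha},\qquad F[\phi]_n(s)=\widehat{W_n\phi}(\gamma_n(s))\quad(n\neq0).
$$

**Lemma 2.** *For $\phi$ in the Sobolev space $H^1$, $\|D^{-1/2}F[\phi]\|^2\le C\delta\|\phi\|_X^2$.*

*Proof.* Let $\rho(x)=e^{2L|x|/\alpha}$. Expanding $e^{-L\chi(s)x/\alpha}$ in powers and applying Plancherel's theorem to each term gives

$$
\|\hat f\circ\gamma_n\|\le C\sum_{j\ge0}\frac{\|(L|x|/\alpha)^jf\|}{j!}\le C\|\rho f\| . \tag{5}
$$

We need three bounds on the couplings:

$$
\|\rho W_n^{(j)}\|^2\le\frac{C\ln\alpha}{\alpha}\ \ (j\le2),\qquad \sum_n\|\rho W_n\|^2\le C,\qquad \|\rho W_n'''\|_1\le\frac{C|n|}{\sqrt\alpha}\ \ (n\ne0). \tag{6}
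$$

They rest on the inequality $\rho(x)|V^{(j)}(x+\alpha\cos t)|\le Ce^{-|x+\alpha\cos t|}$ for $j\le3$. The time average of the right side has Fourier transform $2CJ_0(\alpha k)/(1+k^2)$. Since $J_0(X)^2\le C/(1+|X|)$, the first bound follows. The second is Parseval's identity in $t$.

For the third, the times with $|\sin t|\le\alpha^{-1/2}$ contribute $C\alpha^{-1/2}$. Elsewhere we write $V'''=-(\alpha\sin t)^{-1}\partial_tV''$ and integrate by parts, which gives $C(\alpha^{-1/2}+|n|\alpha^{-1}\ln\alpha)$.

Now consider the region $n\ge1$, $\sigma_n/2<|s|<2\sigma_n$. Outside it $D_n\ge c|n|$, so by Eq. (5) the outside contributes at most $C\|\phi\|_\infty^2\sum_{n\ne0}\|\rho W_n\|^2/|n|$. We use the first bound of Eq. (6) for $|n|\le\alpha$ and the second for $|n|>\alpha$. The result is at most $C\delta\|\phi\|_\infty^2$.

Inside the region we use

$$
\widehat{W_n\phi}(k)=\sum_{j=0}^2(ik)^{-j-1}\,\widehat{W_n^{(j)}\phi'}(k)+(ik)^{-3}\,\widehat{W_n'''\phi}(k),
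$$

with $|k|$ of order $\sqrt n$. By Eq. (6), $|F[\phi]_n|^2\le Cn^{-1}\alpha^{-1}\ln\alpha\,\|\phi\|_X^2$. By Eq. (3), $\int ds/D_n\le Cn^{-1/2}\ln(\alpha n)$ over the region. The sum over $n$ converges and is at most $C\delta\|\phi\|_X^2$. ∎

### D. The reduced equation

Let $K_\mu\Psi=z\Psi$ with $z\in\Omega$. Write $\psi=\psi_0$ and $E=\operatorname{Re}z$, and let $\Xi$ be the sideband part of $\Psi$. The sideband equations read $(d+\mathcal W_\mu)\Xi=-\mu F[\psi]$. Taking the inner product with $(d/D)\Xi$ and using Lemmas 1 and 2 gives

$$
\|D^{1/2}\Xi\|\le2\|D^{-1/2}F[\psi]\|\le C\delta^{1/2}\|\psi\|_X . \tag{7}
$$

In particular $\psi\ne0$. We normalize $\|\psi\|=1$ and put $m=\|\psi\|_\infty$.

The central equation is $(H-z)\psi=-\mu\sum_{l\ne0}W_l\psi_l$. Since $\gamma_l$ is odd,

$$
\int\phi\,W_l\psi_l\,dx=\frac1{2\pi}\int F[\phi]_l(-s)\,\Xi_l(s)\,\gamma_l'(s)\,ds .
$$

Since $D_l$ is even, Lemma 2 and Eq. (7) give our basic estimate:

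$$
\Big|\int\phi\,(H-z)\psi\,dx\Big|\le C\delta\,\|\phi\|_X\|\psi\|_X\qquad\text{for all }\phi\in H^1. \tag{8}
$$

Take $\phi=\bar\psi$. The real part gives

$$
\tfrac12\|\psi'\|^2+|E|\le\int|U||\psi|^2+C\delta\|\psi\|_X^2 .
$$

The integral is at most $gm^2$, so $\|\psi\|_X\le Cm$. To improve the bound on the integral, split the time average of $|\psi(r-\alpha\cos t)|^2$ at $|\sin t|=\tau$. It is at most $C(\tau m^2+1/\alpha\tau)$, and the choice $\tau=1/(m\sqrt\alpha)$ gives $\int|U||\psi|^2\le Cm/\sqrt\alpha$.

Since $m^2\le\|\psi'\|$, we obtain $m^4\le Cm/\sqrt\alpha+C\delta m^2$. Together with the imaginary part of Eq. (8), this yields

$$
m\le C\alpha^{-1/6},\qquad |E|\le C\alpha^{-2/3},\qquad |\operatorname{Im}z|\le C\delta m^2\le C\alpha^{-4/3}\ln^2\alpha . \tag{9}
$$

The sidebands are small. Since $D\ge c/\alpha$, Eq. (7) gives $\|\Xi\|\le Cm\ln\alpha\to0$. The eigenvalue equation gives $\|D\Xi\|\le C$, and $\sum_{n\neq0}(1+D_n(s))^{-3/2}\le C$ by Eq. (3). The dual of Eq. (5) and Hölder's inequality then show that

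$$
\sup_t\|\Phi(\cdot,t)-\psi\|_{L^2(|x|\le2\alpha)}\le C\|(1+D)^{3/4}\Xi\|\le C\|\Xi\|^{1/4}\to0 . \tag{10}
$$

Finally, $\psi$ has nearly free tails. Let $\kappa=\sqrt{-2z}$, so that $\operatorname{Re}\kappa\ge|E|^{1/2}$. Property (U3), the dual of Eq. (5) and the bound on $\|\Xi\|$ give

$$
\int_{x_1}^\infty(x-x_1)\,|(\tfrac12p^2-z)\psi|\,dx\le m/\alpha^2 .
$$

The free Dirichlet Green function on $(x_1,\infty)$ is bounded by $2(x'-x_1)e^{-|x-x'|\operatorname{Re}\kappa}$. Hence for $x\ge x_1$,

$$
\psi=\psi(x_1)e^{-\kappa(x-x_1)}+\tilde\psi,\qquad \|\tilde\psi\|_\infty\le\frac m\alpha,\qquad \|\tilde\psi\|^2\le\frac{m^2}{\alpha^2\operatorname{Re}\kappa}. \tag{11}
$$

The same holds on the left.

## IV. RESONANCE CREATION

Define

$$
I(e)=\frac1\pi\int_{-1}^1\sqrt{2\,(e-u(\xi))_+}\;d\xi .
$$

This function is continuous and strictly increasing on $(-\infty,0]$, tends to zero at $-\infty$, and satisfies $\nu=I(0)\sqrt\alpha+\frac16$.

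**Theorem 1.** *At any fixed frequency, the following hold for all sufficiently large $\alpha$.*

*(i) Every resonance in $\Omega$ has $|\operatorname{Re}z|\le C\alpha^{-2/3}$ and $\Gamma\le C\alpha^{-4/3}\ln^2\alpha$. For fixed $\Lambda$, those with $\operatorname{Re}z\ge-\Lambda/\alpha$ lie within $C_\Lambda\alpha^{-5/3}\ln^2\alpha$ of the spectrum of $H$.*

*(ii) If $\operatorname{dist}(\nu,\mathbb Z)\ge\eta$, then $\Omega$ contains exactly $\lceil\nu\rceil$ resonances. All of them have $\operatorname{Re}z<-\alpha^{-8/5}$.*

*(iii) For fixed $e<0$, and with no condition on $\nu$, the number of resonances in $\Omega$ with $\operatorname{Re}z<e/\alpha$ is $I(e)\sqrt\alpha+o(\sqrt\alpha)$.*

The first sentence of (i) is Eq. (9). For the rest we need an error smaller than the typical level spacing $\alpha^{-3/2}$, and this requires a better bound on $m$.

### A. Positions and widths

In this subsection constants may depend on $\Lambda$.

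**Lemma 3.** *Let $-\Lambda/\alpha\le E\le0$. Let $\phi\in H^2$ satisfy $(H-E)\phi=f_1+f_2$, where $|\int wf_2|\le N\|w\|_X$ for all $w\in H^1$. Then*

$$
\|\phi\|_\infty\le C\big(\alpha^{-1/3}\|\phi\|+\alpha\|f_1\|+\alpha^{2/3}N\big). \tag{12}
$$

*Moreover, there is $c_0>0$ such that for $(1-c_0)\alpha\le|x_0|\le x_1$,*

$$
|\phi(x_0)|\le C\big(\alpha^{-1/2}\|\phi\|+\alpha\|f_1\|+\alpha^{1/2}N\big). \tag{13}
$$

*Proof.* By symmetry it suffices to estimate $\phi(x_0)$ for $x_0\ge0$. For Eq. (12) put $\ell=\alpha^{2/3}$ and lower $E$ by $\ell^{-2}$. This adds $\ell^{-2}\phi$ to $f_1$, which the first term of Eq. (12) absorbs. Let $q=2(E-U)$.

Suppose first that $q(x_0)\ge0$, so that $x_0\le x_1$ by (U3). Solve $v''+qv=0$ leftward on $J=[x_0-\ell,x_0]$, with $v(x_0)=0$ and $v'(x_0)=1$. We claim that $|v'|\le C$ on $J$.

In the edge zone $|y|\le\alpha^{1/3}$ we have $\int|q|\le C\alpha^{-1/3}$ by (U1). Gronwall's inequality gives $|v'|\le C$ and $|v|\le C\alpha^{1/3}$ there. At the inner end of this zone $0<q\le C\alpha^{-2/3}$. So whether or not $J$ meets the zone, the rest of $J$ starts with $q\ge0$ and $\mathcal E=v'^2+qv^2\le C$.

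We have $\mathcal E'=q'v^2$, and $q'\ge0$ for $x\ge0$ by (U2). Thus $\mathcal E$ does not grow leftward until $x=0$. Wherever $x<0$ or $q<0$ on this part of $J$, we have $y\ge c\alpha$, and so $|q'|\le C\alpha^{-2}=C\ell^{-3}$. It follows that $q\ge-C\ell^{-2}$ and

$$
v'(x)^2\le C+C\ell^{-2}\sup_{[x,x_0]}v^2 .
$$

Gronwall's inequality now proves the claim, and also gives $|v|\le C\ell$.

Let $\theta$ be a cutoff on the scale $\ell$, equal to 1 near $x_0$ and to 0 near $x_0-\ell$. Put $w=\theta v$ on $J$ and $w=0$ elsewhere. Integration by parts gives

$$
\phi(x_0)=\int_J(2\theta'v'+\theta''v)\,\phi+2\int w\,(f_1+f_2). \tag{14}
$$

The function in parentheses in the first integral has norm at most $C\ell^{-1/2}$. Also $\|w\|\le C\ell^{3/2}$ and $\|w\|_X\le C\ell$. This proves the bound (12) at $x_0$.

Suppose next that $q(x_0)<0$. Choose points $x_\pm$ on either side of $x_0$, at distances between $\ell$ and $2\ell$, where $|\phi|\le\ell^{-1/2}\|\phi\|$. Replace each by the nearest zero of $q$ on that side if the zero is closer. In both cases $\phi(x_\pm)$ obeys the bound (12).

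On $[x_-,x_+]$ we have $q\le0$. The Dirichlet Green function $w$ of $-\partial_x^2-q$ with pole at $x_0$ is therefore nonnegative and convex on each side of $x_0$, so $|w'|\le1$. Green's formula gives

$$
|\phi(x_0)|\le|\phi(x_-)|+|\phi(x_+)|+2\Big|\int w(f_1+f_2)\Big| ,
$$

which completes the proof of Eq. (12).

For Eq. (13), leave $E$ unchanged and take $\ell=c_0\alpha$. Choose $c_0<\frac12$ so small that $q\ge1/\alpha$ for $\alpha^{1/3}\le y\le2c_0\alpha$. The edge estimate and the monotonicity of $\mathcal E$ give $|v'|\le C$ and $|v|\le C\sqrt\alpha$. The three norms used after Eq. (14) become $C\alpha^{-1/2}$, $C\alpha$ and $C\alpha^{1/2}$. ∎

We apply the lemma to $\psi$, with $f_1=i(\operatorname{Im}z)\psi$ and $N=C\delta m$ from Eq. (8). This gives

$$
m\le C\alpha^{-1/3}+C(\alpha\delta m+\alpha^{2/3}\delta)\,m .
$$

The factor in parentheses tends to zero by Eq. (9). Therefore

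$$
m\le C\alpha^{-1/3},\qquad|\operatorname{Im}z|\le C\delta\alpha^{-2/3},\qquad |\psi(x)|\le C\alpha^{-1/2}\ \text{ for }(1-c_0)\alpha\le|x|\le x_1. \tag{15}
$$

Let $\Delta$ be the distance from $E$ to the spectrum of $H$. If $\Delta>0$, put $\phi=(H-E)^{-1}\bar\psi$, so that $\|\phi\|\le1/\Delta$. Equation (12) and the inequality $\frac12\|\phi'\|^2\le g\|\phi\|_\infty^2+1/\Delta$ give $\|\phi\|_X\le C(\alpha^{-1/3}/\Delta+\alpha)$. By Eqs. (8) and (15),

$$
1=\int\phi\,(H-E)\psi\le\frac{C\delta\alpha^{-2/3}}{\Delta}+o(1).
$$

Hence $\Delta\le C\alpha^{-5/3}\ln^2\alpha$. This proves (i), and it does so for every $\mu$.

### B. The threshold

**Lemma 4.** *Let $\operatorname{dist}(\nu,\mathbb Z)\ge\eta$. Then $H$ has exactly $\lceil\nu\rceil$ negative eigenvalues. If $\operatorname{Re}z<0$ and $|z|\le2\alpha^{-8/5}$, the Green function of $H-z$ exists and satisfies $\|G(x_0,\cdot)\|_X\le C\sqrt\alpha$ for $|x_0|\le x_1$.*

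*Proof.* For such $z$, or for $z=0$, let $f$ solve $(H-z)f=0$ with $f\sim e^{\kappa(x+x_1)}$ at $-\infty$. By (U3), $|f|\le2$ for $x\le-x_1$, while $f(-x_1)\to1$ and $\alpha^{1/3}f'(-x_1)\to0$.

Use the variable $Y=(x+\alpha)/\alpha^{1/3}$. By (U1), the coefficient $2\alpha^{2/3}(z-U)$ converges in $L^1[-1,R]$ for each fixed $R$. Its limit is $0$ for $Y<0$ and $b_0Y^{-1/2}$ for $Y>0$, where $b_0=\sqrt2g/\pi$. So $f$ converges in $C^1[-1,R]$ to the solution that equals 1 for $Y\le0$. For $Y>0$ that solution is a positive multiple of

$$
\sqrt Y\,J_{-2/3}(\zeta),\qquad\zeta=\tfrac43\sqrt{b_0}\,Y^{3/4}.
$$

For large $\zeta$ we have $J_{-2/3}(\zeta)=\sqrt{2/\pi\zeta}\,[\cos(\zeta+\pi/12)+O(1/\zeta)]$, and this expansion may be differentiated. The $j$th positive zero lies at $\zeta+\pi/12=(j-\frac12)\pi+o(1)$ [20].

Between $Y=R$ and $x=0$ we make the Liouville substitution

$$
k=\sqrt{-2U_s},\qquad S=\int_{-\alpha}^xk\,dx,\qquad Z=k^{1/2}f .
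$$

At fixed $Y$ we have $S\to\zeta$. The equation becomes $Z_{SS}+Z=\varepsilon(S)Z$. Since $k$ is of order $(\alpha y)^{-1/4}$, (U2) gives

$$
\int|\varepsilon|\,dS\le\int\Big(\big|k^{-1/2}(k^{-1/2})''\big|+\frac{2|z|+2|U-U_s|}{k}\Big)dx\le C\big(R^{-3/4}+\alpha^{-1/10}+\alpha^{-1/3}\big).
$$

By Gronwall's inequality,

$$
(Z,Z_S)=A\big[(\cos(S+\tfrac\pi{12}),\,-\sin(S+\tfrac\pi{12}))+o(1)\big],
$$

where $A$ is a positive constant times $\alpha^{-1/6}$. The error is uniformly small when first $R$ and then $\alpha$ are taken large. At $x=0$ we have $k'=0$ and $S+\pi/12=\pi\nu/2$, so

$$
f(0)f'(0)=-\tfrac12A^2\,[\sin\pi\nu+o(1)]. \tag{16}
$$

Take $z=0$. By Sturm's theorem, the number of odd bound states equals the number of zeros of $f$ in $x<0$. This is the number of odd positive integers below $\nu$. The number of even bound states is the same, increased by one when $f(0)f'(0)<0$. By Eq. (16) this happens when $\lfloor\nu\rfloor$ is even. In both cases the total is $\lceil\nu\rceil$.

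For $z\ne0$, continue $f$ to $x_1$ using the same two Gronwall estimates in reverse order. Then $|f|\le CA\max k^{-1/2}\le C\alpha^{1/12}$ for all $x\le x_1$. The Green function is

$$
G(x,x')=\frac{f(\min(x,x'))\,f(-\max(x,x'))}{f(0)f'(0)} .
$$

By Eq. (16) it is at most $C\sqrt\alpha$ when one argument lies in $[-x_1,x_1]$. Finally $\frac12\|G'\|^2\le g\|G\|_\infty^2+\|G\|_\infty$, because $\operatorname{Re}z<0$. ∎

### C. The count

To prove (ii), suppose some $K_\mu$ has an eigenvalue in $\Omega$ with $E\ge-\alpha^{-8/5}$. By Eq. (15), $|z|\le2\alpha^{-8/5}$. Using $\phi=G(x_0,\cdot)$ in Eq. (8) gives

$$
|\psi(x_0)|\le C\delta\sqrt\alpha\;m=o(m)\qquad(|x_0|\le x_1).
$$

Equation (11) extends the bound $o(m)$ to all $x_0$. This is impossible, since $m=\|\psi\|_\infty>0$.

Together with Eq. (9), this shows that the eigenvalues of $K_\mu$ in $\Omega$ stay strictly inside the rectangle

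$$
-\tfrac14\le\operatorname{Re}z\le-\alpha^{-8/5},\qquad|\operatorname{Im}z|\le M/2\alpha .
$$

The Riesz projection for this rectangle is continuous in $\mu$, so its rank is constant. At $\mu=0$ the channels decouple, and Eq. (7) shows that the sidebands have no eigenvalues in $\Omega$. The rank is therefore the number of negative eigenvalues of $H$, which is $\lceil\nu\rceil$.

To prove (iii), we first count the eigenvalues of $H$ below $e/\alpha$. Their number equals the number of zeros of the solution at that energy which decays at $-\infty$. Fix a small $\beta>0$.

- On $|x|\le(1-\beta)\alpha$, (U2) and Sturm comparison with step potentials give the corresponding part of $I(e)\sqrt\alpha$, up to $o(\sqrt\alpha)$.
- On each interval $(1-\beta)\alpha\le|x|\le x_1$ we have $\int|U|\le C\sqrt\beta$. Lyapunov's inequality states that $|J|\int_J2|U|\ge4$ if $J$ joins two zeros. By the Cauchy–Schwarz inequality there are at most $1+C\beta^{3/4}\sqrt\alpha$ zeros.
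- Each remaining half-line has $e/\alpha<U$ and contains at most one zero.

Letting $\beta\to0$ gives the count $I(e)\sqrt\alpha+o(\sqrt\alpha)$ for $H$.

It follows that each of the intervals $[e-\beta,e]/\alpha$ and $[e,e+\beta]/\alpha$ contains a point at distance at least $c\beta\alpha^{-3/2}$ from the spectrum of $H$. By (i), the vertical line through such a point contains no eigenvalue of any $K_\mu$ in $\Omega$. The counts for $K_1$ and $H$ to its left therefore agree. Letting $\beta\to0$ again completes the proof of Theorem 1. ∎

Since $\eta$ is arbitrary, the theorem locates the creation of each resonance. For large $j$ the count rises from $j-1$ to $j$ at

$$
\alpha_j=\left(\frac{j-\frac76+o(1)}{I(0)}\right)^2 . \tag{17}
$$

By (i), the only part of the boundary of $\Omega$ that resonances can approach lies next to the threshold $z=0$.

For the parameters of TR ($V_0=0.63$, $a=2.65$, $\omega=0.0925$ a.u.), Eq. (1) reads $\nu\approx1.047\sqrt\alpha+\frac16$. At $\epsilon=0.038$, $0.065$ and $0.09$ a.u. it gives $\lceil\nu\rceil=3$, 4 and 4. TR report 3, 4 and 5, and note that the fifth state looks like a continuum state. This comparison is only indicative, because we have not shown that these fields are strong enough for the theorem to apply.

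## V. SCARRING OF THE RESONANCE STATES

We use the phase-space coordinates $\xi=x/\alpha$ and $P=\sqrt\alpha\,p$, in which Planck's constant is $h=\alpha^{-1/2}$. The hyperbolic orbit of Sec. II A tends to the point $(0,0)$, at scaled energy $e_*=u(0)=-g/\pi$.

The operator $K_1$ commutes with the map $\psi_n(x)\to(-1)^n\psi_n(-x)$. We choose resonance states of definite parity, which is automatic for a simple resonance. At any time $t$ we restrict $\Phi(\cdot,t)$ to $|x|\le2\alpha$ and normalize it. We then form its Husimi distribution with coherent states of width $\alpha^{3/4}$ in $x$.

**Theorem 2.** *Take a sequence of resonances in $\Omega$ with $\alpha\to\infty$ and $\alpha\operatorname{Re}z\to e\in[-\infty,0]$. If $e=0$, assume that $\operatorname{Re}z\le-\alpha^{-8/5}$, which is automatic in case (ii) of Theorem 1.*

*(a) If $e=e_*$, the Husimi distribution converges weakly to a unit mass on the hyperbolic orbit.*

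*(b) If $e$ is finite and $e\ne e_*$, it converges weakly to the probability measure proportional to $d\xi/|P|$ on the curve $\frac12P^2+u(\xi)=e$, $|\xi|<1$.*

*(c) If $e=-\infty$, the position distribution converges to equal masses at $\xi=\pm1$.*

Concentration at a barrier top is known for eigenfunctions of a static double well [21], and case (c) is the dichotomy of Ref. [1]. The theorem establishes these behaviors for the resonance states of the driven system at any frequency.

*Proof.* By Eq. (10), and the fact shown below that $\psi$ has vanishing mass in $|x|>2\alpha$, it suffices to treat $\psi$. Let $\theta(\xi)$ be smooth, constant near infinity, and zero near $\xi=\pm1$. Taking $\phi=\theta^2\bar\psi$ in Eq. (8) gives

$$
\tfrac12\|\partial_x(\theta\psi)\|^2+\int(U-E)\,\theta^2|\psi|^2=O(\delta m^2+\alpha^{-2})=o(1/\alpha).
$$

On the support of $\theta$ we have $|U|\le C/\alpha$. If $e=-\infty$ it follows that $\|\theta\psi\|\to0$, and parity gives (c). In the other cases it follows that $\|P\theta\psi\|\le C$.

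Let $e$ be finite. By Eq. (15), the mass in $(1-\beta)\alpha\le|x|\le x_1$ is at most $C\beta+o(1)$. By Eqs. (11) and (15), the mass in $|x|>x_1$ is at most $C/(\alpha\operatorname{Re}\kappa)\le C\alpha^{-1/5}$. So no mass is lost to $|\xi|\ge1$ or to infinite momentum.

Any subsequence of a normalized sequence has a further subsequence along which the Wigner and Husimi distributions converge to a common positive measure $\varrho$ [22]. In our case $\varrho$ is a probability measure on the strip $|\xi|<1$.

Let $b(\xi,P)$ be real, smooth and compactly supported in the strip. Let $\hat b=\theta b^w\theta$, where $b^w$ is the Weyl quantization of $b$, and $\theta\in C_c^\infty(-1,1)$ equals 1 near the support of $b$. The kernel of $\hat b$ is at most $Ch^{-1}(1+|\xi-\xi'|/h)^{-2}$, so $\hat b$ is uniformly bounded on $L^\infty$. Also $P\hat b$ is uniformly bounded on $L^2$. Hence $\|\hat b\psi\|_X\le C\alpha^{-1/3}$, and Eqs. (8) and (15) give

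$$
\langle\hat b\psi,\ \alpha(H-E)\psi\rangle=O(\alpha^{-2/3}\ln^2\alpha)=o(h). \tag{18}
$$

By (U2), the symbol of $\alpha H$ converges smoothly to $H_{\rm cl}=\frac12P^2+u$ over the support of $\theta$. The real part of Eq. (18) gives $\int b\,(H_{\rm cl}-e)\,d\varrho=0$. The imaginary part is the expectation of a commutator, and after division by $h$ it gives $\int\{H_{\rm cl},b\}\,d\varrho=0$.

Thus $\varrho$ lies on the level set $H_{\rm cl}=e$, and on each nonstationary trajectory it is a constant multiple of the time element $d\xi/|P|$.

If $e\ne e_*$, the level set consists of two trajectories, each traversed in finite time. The parity map $(\xi,P)\to(-\xi,-P)$ exchanges them, so they have equal weight. This proves (b).

If $e=e_*$, the level set consists of the point $(0,0)$ and four separatrix branches. Each branch takes infinite time to traverse. Since $\varrho$ is finite, it vanishes on all four. This proves (a). ∎

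We can now follow a resonance as the field increases. Order the resonances in $\Omega$ by increasing real part, and let $j\to\infty$ with $\alpha/\alpha_j\to Q>1$. By Theorem 1(iii), the scaled energy of the $j$th resonance tends to the solution $e$ of $I(e)=I(0)/\sqrt Q$. The substitution $s=\sqrt{1-\xi^2}$ gives

$$
\frac{I(e_*)}{I(0)}=\frac{2}{B(\frac12,\frac34)}\int_0^1\sqrt{\frac{s}{1+s}}\,ds=\frac{2\,[\sqrt2-\ln(1+\sqrt2)]}{B(\frac12,\frac34)} .
$$

**Corollary.** *In this limit the $j$th resonance state has all of its Husimi weight on the hyperbolic orbit if*

$$
Q=Q_*=\left(\frac{B(\frac12,\frac34)}{2\,[\sqrt2-\ln(1+\sqrt2)]}\right)^2\approx5.06 ,
$$

*and none of it there if $Q\ne Q_*$.*

The ratio $Q_*$ does not depend on $V_0$, $a$ or $\omega$.

The newest states behave quite differently. Under the hypothesis of Theorem 1(ii), parts (ii) and (iii) show that the highest $o(\sqrt\alpha)$ resonances all have $e=0$. By Theorem 2(b) they spread along the curves $P=\pm\sqrt{-2u(\xi)}$, with position density proportional to $(1-\xi^2)^{1/4}$. In the limit they have no weight on the hyperbolic orbit. They also have none at $\xi=\pm1$, which corresponds to the locations $r=0$ and $r=2\alpha$ of the other orbits seen by TR.

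## VI. CONCLUSION

At every fixed frequency, the driven inverted Gaussian acquires arbitrarily many long-lived resonances as the field grows. Away from the creation fields of Eq. (17), their number below threshold is exactly $\lceil\nu(\alpha)\rceil$. Their lifetimes grow at least as fast as $\alpha^{4/3}/\ln^2\alpha$.

Scarring on an unstable periodic orbit, which TR observed at moderate fields, becomes complete in this limit, but it is not what creates the new states. The count is set by the phase-space area inside the zero-energy curve, together with a phase of $\pi/12$ from each turning point of the well's motion. A state is created spread along that curve, and it concentrates on the unstable orbit only at a field about five times larger.

These results are asymptotic, and we have not computed how large $\alpha$ must be. They do not exclude modest Husimi peaks on new states at the fields studied by TR. We give only upper bounds on the widths. The count omits poles that lie just above threshold or have widths much greater than $1/\alpha$, and we do not address how a finite pulse populates the states.
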